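\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rmk}{Remark}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\ccc}{\mathbb{C}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bpt}{\overline{\partial}}
\newcommand{\bth}{\overline{\theta}{}}

\title{A Short Proof of the Fei--Yau Theorem on Invariant Solutions to the Strominger System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The Strominger system \cite{Str86} describes supersymmetric compactifications of the heterotic string in the presence of torsion. Smooth irreducible solutions were constructed by Li and Yau \cite{LY05} on K\"ahler Calabi--Yau threefolds, and solutions on non-K\"ahler threefolds by Fu and Yau \cite{FuY08}. On spaces with enough symmetry the equations become algebraic, and one may hope to list all invariant solutions.

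The data are a complex $n$-fold $X$ with a holomorphic volume form $\Omega$, a Hermitian metric with fundamental form $\omega$, a Hermitian connection on $T^{1,0}X$ with curvature $R$, and a Hermitian holomorphic bundle $E$ with Chern curvature $F$. Given a real constant $\alpha'$, one asks that
\begin{gather}
F\wedge\omega^{n-1}=0,\qquad F^{2,0}=F^{0,2}=0,\label{hym}\\
\sqrt{-1}\,\partial\bpt\omega=\frac{\alpha'}{4}\left(\tr R\wedge R-\tr F\wedge F\right),\label{ac}\\
\ud\left(\|\Omega\|_\omega\,\omega^{n-1}\right)=0.\label{cb}
\end{gather}

Biswas and Mukherjee \cite{BM13} proposed solving these equations with $X$ a quotient of $SL_2\ccc$, $\omega$ invariant and $F=0$. Andreas and Garcia-Fernandez \cite{AGF14} showed that this cannot be done with the Chern connection, and suggested the Strominger--Bismut connection instead. Fei and Yau \cite{FY15} then treated Gauduchon's whole line of connections $\nabla^t$. Their main theorem says that on any complex semisimple Lie group, for $t\neq0,1$, the ansatz is solved by the metric coming from the Killing form and, up to scaling, by no other, with $\alpha'$ and $t$ of opposite signs.

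The theorem rests on two facts. The first is a formula for $\tr R\wedge R$. It is obtained in \cite{FY15} from four propositions on structure constants, the first of which takes repeated use of the Jacobi identity. Phong, Picard and Zhang \cite{PPZ19} rederived it in dimension three, again in components. The second fact is that the nonlinear equation
\[
h(x,y)=\tr\left(\ad(x)\ad(y)^*\right),
\]
in which the adjoint depends on the unknown metric $h$, singles out the Killing metrics. This is asserted without argument in \cite{FY15}, and we know of no published proof for a general semisimple group. The three-dimensional case is studied in \cite{PPZ19}. The fact that Killing metrics satisfy the equation is well known, see for instance \cite{ZZ24}. The uniqueness theorem of Lafuente, Pujia and Vezzoni \cite{LPV20} concerns a different quadratic expression in the bracket, namely the moment map.

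In this note we give short proofs of both facts. The first follows from the graded cyclicity of the trace, as it is used in Chern--Simons theory \cite{CS74}, and no structure constants appear. For the second we compare $h$ with the nearest Killing metric, a device that goes back to Mostow's decomposition theorem \cite{Mos55}, and apply the inequality of arithmetic and geometric means. We use no result of \cite{FY15}.

Section 2 identifies the connections $\nabla^t$ on a complex Lie group. Section 3 proves the main theorem, Theorem \ref{main}, and reads off the three-dimensional cases. Section 4 shows that the same trace formula also yields the non-flat solutions of \cite{FY15}.

\section{Gauduchon's Line of Connections on a Complex Lie Group}

A connection on a Hermitian manifold is called Hermitian if it preserves the metric and the complex structure. There is exactly one whose $(0,1)$-part on $T^{1,0}X$ is $\bpt$, the Chern connection $\nabla^C$. There is also exactly one whose torsion is totally skew-symmetric, the Strominger--Bismut connection $\nabla^B$. Gauduchon's canonical family \cite{Gau97} is the line through them,
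\[
\nabla^t=\frac{1+t}{2}\,\nabla^C+\frac{1-t}{2}\,\nabla^B,\qquad t\in\mathbb R.
\]

From here on $X$ is a connected complex Lie group with Lie algebra $\frg$. We trivialize $T^{1,0}X$ by left translation. A left-invariant metric is then a Hermitian inner product $h$ on $\frg$, which we take to be linear in the first variable. If $e_1,\dots,e_n$ is a basis of $\frg$ and $\theta^1,\dots,\theta^n$ is the dual holomorphic coframe, then
\[
\omega=\sqrt{-1}\sum_{j,k}h(e_j,e_k)\,\theta^j\wedge\bth^k.
\]

Let $\rho$ be a representation of $\frg$ on a Hermitian vector space $V$. We attach to it two $\operatorname{End}V$-valued 1-forms,
\[
\varphi=\sum_j\theta^j\otimes\rho(e_j),\qquad \psi=-\sum_j\bth^j\otimes\rho(e_j)^*.
\]
On the real left-invariant field given by $u\in\frg$ they take the values $\rho(u)$ and $-\rho(u)^*$. Both $u\mapsto\rho(u)$ and $u\mapsto-\rho(u)^*$ preserve brackets. Omitting wedge signs, the Maurer--Cartan equation therefore gives
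\begin{equation}\label{mc}
\ud\varphi=-\varphi^2,\qquad \ud\psi=-\psi^2.
\end{equation}
Since $\varphi+\psi$ is skew-Hermitian, $\ud+s(\varphi+\psi)$ is a unitary connection for every real $s$.

Now take $\rho=\ad$ and $V=(\frg,h)$. Left-invariant frames are holomorphic and have constant inner products, so $\nabla^C=\ud$. The Hermitian connection $\ud+\varphi+\psi$ acts on left-invariant fields by $\nabla_uv=[u,v]-\ad(u)^*v$. With $\langle\cdot,\cdot\rangle=\operatorname{Re}h$, its torsion $T$ satisfies
\[
\langle T(u,v),w\rangle=\langle[u,v],w\rangle+\langle[v,w],u\rangle+\langle[w,u],v\rangle.
\]
This is totally skew-symmetric, so the connection is $\nabla^B$. We conclude, in agreement with \cite[Lemma 1]{PPZ19}, that
\begin{equation}\label{line}
\nabla^t=\ud+\frac{1-t}{2}\,(\varphi+\psi).
\end{equation}

\section{Flat Solutions}

By a \emph{flat invariant solution} we mean a solution of (\ref{hym})--(\ref{cb}) in which $\omega$ and $\Omega$ are left-invariant, $F=0$, and $R$ is the curvature of $\nabla^t$. Such a solution descends to $\Gamma\backslash X$ for every discrete subgroup $\Gamma$.

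Equation (\ref{hym}) is trivial when $F=0$. Equation (\ref{cb}) holds whenever $X$ is unimodular \cite{AG86}, in particular when $X$ is semisimple. Indeed, $\|\Omega\|_\omega$ is constant, and for an orthonormal basis $\omega^{n-1}$ is a constant multiple of $\sum_j\iota_{e_j}\Omega\wedge\overline{\iota_{e_j}\Omega}$, while
\[
\ud\,\iota_{e_j}\Omega=\mathcal L_{e_j}\Omega=-(\tr\ad e_j)\,\Omega=0.
\]
So only (\ref{ac}) is left.

For a Hermitian form $b$ on $\frg$, define the $(2,2)$-form
\[
\Phi(b)=\sum_{j,k}b(e_j,e_k)\,\ud\theta^j\wedge\ud\bth^k.
\]
Its value on $(x,y,\bar z,\bar w)$ is $b([x,y],[z,w])$. Hence $\Phi(b)=0$ exactly when $b$ vanishes on $[\frg,\frg]$. As the $\theta^j$ are holomorphic, we also have $\sqrt{-1}\,\partial\bpt\omega=\Phi(h)$.

\begin{prop}\label{trace}
Let $\rho$ be as in Section 2 and put $B_\rho(x,y)=\tr\left(\rho(x)\rho(y)^*\right)$. The curvature $K$ of $\ud+s(\varphi+\psi)$ satisfies
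\[
\tr K\wedge K=2s^2(2s-1)\,\Phi(B_\rho).
\]
\end{prop}

\begin{proof}
Put $M=\varphi+\psi$ and $N=\varphi^2+\psi^2$. By (\ref{mc}), $K=s^2M^2-sN$. Matrix-valued forms of odd degree satisfy $\tr\beta\gamma=-\tr\gamma\beta$, so
\[
\tr M^4=\tr\varphi^4=\tr\psi^4=0,\qquad
\tr\varphi^2(\varphi\psi+\psi\varphi)=\tr\psi^2(\varphi\psi+\psi\varphi)=0.
\]
Since $M^2=N+\varphi\psi+\psi\varphi$, it follows that
\[
\tr NM^2=\tr N^2=2\tr\varphi^2\psi^2=2\tr\ud\varphi\wedge\ud\psi=-2\Phi(B_\rho).
\]
Therefore $\tr K^2=(s^2-2s^3)\tr N^2=2s^2(2s-1)\Phi(B_\rho)$.
\end{proof}

We write $B_h$ for the form $B_\rho$ of the adjoint representation on $(\frg,h)$. By (\ref{line}) we may apply the proposition with $s=(1-t)/2$, which gives
\begin{equation}\label{trR}
\tr R\wedge R=-\frac{t(t-1)^2}{2}\,\Phi(B_h).
\end{equation}
This is the formula of Fei and Yau, whose coframe is $\sqrt2\,\theta^j$. It turns (\ref{ac}) into a statement of linear algebra.

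\begin{cor}\label{red}
On a unimodular group, $h$ is a flat invariant solution if and only if
\[
h=\lambda B_h\ \text{ on }[\frg,\frg],\qquad\text{where }\ \lambda=-\frac{\alpha'\,t(t-1)^2}{8}.
\]
\end{cor}

Two properties of $B_h$ are immediate from its definition: $B_{ch}=B_h$ for every $c>0$, and $B_{a^*h}=a^*B_h$ for every automorphism $a$ of $\frg$. Here $a^*h=h(a\,\cdot,a\,\cdot)$.

Suppose now that $\frg\neq0$ is semisimple, with Killing form $\kappa$. We need two textbook facts \cite{Kna02}. First, $\Ad(X)$ is the identity component of $\operatorname{Aut}(\frg)$, and so is closed in $GL(\frg)$. Second, $\frg$ has a compact real form, and if $\sigma$ is the conjugation with respect to such a form, then
\[
h_0(x,y)=-\kappa(x,\sigma y)
\]
is a Hermitian inner product. We call these inner products \emph{Killing metrics}. Note that $a^*h_0$ is the Killing metric of the conjugation $a^{-1}\sigma a$.

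Fix a Killing metric $h_0$, and let $\dagger$ denote adjoints with respect to it. The invariance of $\kappa$ gives $\ad(y)^\dagger=-\ad(\sigma y)$. Thus
\begin{equation}\label{kill}
\ad\frg\ \text{ is closed under }\dagger,\qquad\text{and}\qquad B_{h_0}=h_0.
\end{equation}

\begin{prop}\label{uniq}
A Hermitian inner product $h$ on $\frg$ satisfies $B_h=h$ if and only if $h=a^*h_0$ for some $a\in\Ad(X)$.
\end{prop}

\begin{proof}
The metrics $a^*h_0$ satisfy the equation by (\ref{kill}). Conversely, suppose that $B_h=h$.

We first move $h$ as close to $h_0$ as possible. For $a\in\Ad(X)$ write $a^*h=h_0(P_a\,\cdot,\cdot)$, where $P_a$ is positive and self-adjoint for $h_0$, and set
\[
f(a)=\tr\left[(\log P_a)^2\right].
\]
A bound on $f(a)$ keeps the eigenvalues of $P_a$ away from $0$ and $\infty$, and so bounds $a$ and $a^{-1}$. As $\Ad(X)$ is closed, $f$ attains its minimum. The equation $B_h=h$ is preserved on replacing $h$ by $a^*h$, so we may assume that the minimum is at the identity. Write $P=P_{\mathrm{id}}$.

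Let $A\in\ad\frg$. By (\ref{kill}), the self-adjoint operator $D=[A,A^\dagger]$ lies in $\ad\frg$. Hence $e^{\tau D}\in\Ad(X)$ for real $\tau$, and $P_{e^{\tau D}}=e^{\tau D}Pe^{\tau D}$. Differentiating $f(e^{\tau D})$ at $\tau=0$ by the rule $\frac{\ud}{\ud\tau}\tr\chi(P_\tau)=\tr\left(\chi'(P_\tau)\dot P_\tau\right)$, with $\chi=\log^2$, we get
\begin{equation}\label{crit}
0=\tr\left(2P^{-1}(\log P)(DP+PD)\right)=4\tr\left([A,A^\dagger]\log P\right).
\end{equation}

Now choose an $h_0$-orthonormal basis with $Pe_j=p_je_j$. Fix $i$, and put $A=\ad e_i$ and $w_{jk}=|h_0(Ae_j,e_k)|^2$. Then
\[
\sum_{j,k}w_{jk}=1,\qquad
\sum_{j,k}w_{jk}\,\frac{p_k}{p_j}=p_i,\qquad
\sum_{j,k}w_{jk}\log\frac{p_k}{p_j}=0.
\]
The first identity is $B_{h_0}(e_i,e_i)=h_0(e_i,e_i)$. The second is $B_h(e_i,e_i)=h(e_i,e_i)$, computed in the $h$-orthonormal basis $e_j/\sqrt{p_j}$. The third is (\ref{crit}).

In words, the ratios $p_k/p_j$, weighted by $w_{jk}$, have arithmetic mean $p_i$ and geometric mean $1$. Hence $p_i\geq1$ for every $i$. Take $i$ with $p_i$ largest. Every ratio $p_k/p_j$ is then at most $p_i$, which is their arithmetic mean, so every ratio of positive weight equals $p_i$. Their geometric mean is therefore $p_i$ as well, and $p_i=1$. Thus all the $p_j$ equal $1$, that is, $h=h_0$.
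\end{proof}

\begin{thm}[Fei--Yau]\label{main}
Let $X$ be a connected complex semisimple Lie group, and let $\lambda=-\alpha't(t-1)^2/8$. A left-invariant Hermitian metric is a flat invariant solution for $\nabla^t$ and $\alpha'$ if and only if $\lambda>0$ and the metric is $\lambda$ times a Killing metric.

Consequently, for $t\neq0,1$ there is exactly one left-invariant metric, up to scaling and inner automorphisms, that solves the system for some $\alpha'$, namely the Killing metric. One has $\alpha'>0$ if $t<0$, which includes the Strominger--Bismut connection, and $\alpha'<0$ if $t>0$, $t\neq1$. For $t=0$ and $t=1$ there is no flat invariant solution.
\end{thm}

\begin{proof}
Since $[\frg,\frg]=\frg$, Corollary \ref{red} reads $h=\lambda B_h$. As $B_h\geq0$, this forces $\lambda>0$, and it is then equivalent to $B_{h/\lambda}=h/\lambda$. By Proposition \ref{uniq}, the solutions $h/\lambda$ of this equation form the single $\Ad(X)$-orbit of $h_0$. This orbit consists of Killing metrics, and by (\ref{kill}) it contains all of them. The statements about signs restate the inequality $\lambda>0$.
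\end{proof}

\begin{rmk}
The metric ``coming from the Killing form'' in \cite{FY15} depends on a compact real form, and uniqueness has to be understood up to that choice, as above. Indeed, if $x\neq0$ is nilpotent, then $a=e^{\ad x}$ is not a multiple of a unitary operator. So $\lambda a^*h_0$ is a solution that is not proportional to $h_0$.
\end{rmk}

Corollary \ref{red} also gives the remaining three-dimensional results of \cite{FY15}, in the form stated in \cite{PPZ19}.

\begin{cor}
\leavevmode
\begin{enumerate}
\item[(a)] If $\frg$ is abelian, every $h$ is a flat invariant solution.
\item[(b)] If $\frg$ is the Heisenberg algebra, there is no flat invariant solution.
\item[(c)] Let $\frg$ have a basis $x,y,z$ with $[z,x]=x$, $[z,y]=-y$, $[x,y]=0$, and let $\zeta\in\frg^*$ be the coordinate along $z$. Then $h$ is a flat invariant solution if and only if $h(x,y)=0$ and $\lambda|\zeta|_h^2=1$. In particular $\alpha'$ obeys the sign rule of Theorem \ref{main}.
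\end{enumerate}
\end{cor}

\begin{proof}
In (a), $[\frg,\frg]=0$. In (b), $[\frg,\frg]$ is nonzero and central, so $B_h$ vanishes on it and $h$ does not. In (c), for $u,v\in[\frg,\frg]=\operatorname{span}\{x,y\}$ we have $\ad u=-\zeta(\cdot)\,[z,u]$, whence $B_h(u,v)=|\zeta|_h^2\,h([z,u],[z,v])$. Now evaluate $h=\lambda B_h$ on the pairs $(x,x)$, $(y,y)$ and $(x,y)$.
\end{proof}

\section{Non-flat Solutions}

Let $\rho$ be a holomorphic representation of $X$ on a Hermitian vector space $V$, and use the same letter for its differential. Give the trivial holomorphic bundle $E=X\times V$ the metric $|v|_g=|\rho(g)^*v|$. Up to a constant change of frame, this is the bundle considered in \cite[Section 4]{FY15}.

The map $v\mapsto\rho(g)^*v$ is a unitary trivialization of $E$. From $\ud\rho(g)=\rho(g)\varphi$ we get $(\ud+\psi)\rho(g)^*=0$, so in this trivialization the Dolbeault operator is $\bpt+\psi$. The Chern connection is therefore $\ud+\varphi+\psi$. By (\ref{mc}) and Proposition \ref{trace} with $s=1$,
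\[
F=\varphi\psi+\psi\varphi=-\sum_{j,k}\theta^j\wedge\bth^k\otimes[\rho(e_j),\rho(e_k)^*],
\qquad \tr F\wedge F=2\Phi(B_\rho).
\]
Combining this with (\ref{trR}), we see that for unimodular $X$ and an $h$-orthonormal basis $e_j$, the system becomes
\begin{equation}\label{nonflat}
\sum_j[\rho(e_j),\rho(e_j)^*]=0,\qquad
h=-\frac{\alpha'}{8}\left(t(t-1)^2B_h+4B_\rho\right)\ \text{ on }[\frg,\frg].
\end{equation}

Now let $X$ be simple and $\rho$ nontrivial. Choose a Killing metric $h_0$, and an inner product on $V$ for which the corresponding compact real form acts by skew-Hermitian operators. The invariant form $\tr\rho(x)\rho(y)$ equals $\ell\,\kappa(x,y)$ for a constant $\ell>0$.

\begin{cor}
If $c=-\frac{\alpha'}{8}\left(t(t-1)^2+4\ell\right)$ is positive, then $h=c\,h_0$ and $E$ solve the Strominger system for $\nabla^t$, with $F\neq0$.
\end{cor}

\begin{proof}
We may choose the $e_j$ in the compact real form. Then $\rho(e_j)^*=-\rho(e_j)$, which gives the first equation of (\ref{nonflat}). The second follows from $B_h=h_0$ and $B_\rho=\ell h_0$. Finally, $\tr F\wedge F=2\ell\,\Phi(h_0)\neq0$.
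\end{proof}

\begin{rmk}
For the irreducible representation of $SL_2\ccc$ of dimension $r\geq2$, one has $\ell=r(r^2-1)/24$. This gives non-flat solutions of every rank $r\geq 2$. For $r=2$, a suitable $\alpha'$ exists precisely when $t(t-1)^2+1\neq0$. The arXiv version of \cite{FY15} prints $4$ in place of the last $1$, but the anomaly equation displayed there also gives $1$.
\end{rmk}

\end{document}
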